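\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{mainla}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{proviso}[thm]{Proviso}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\AC}{\mathit{AC}^0}
\newcommand{\SAC}{\mathit{SAC}^0}
\newcommand{\SPMM}{\textup{\textsc{sub-pmm}}}
\newcommand{\mc}{\mathcal}
\newcommand{\sz}{\mathrm{size}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{A Short Proof of the Size-Depth Tradeoffs for\\ Iterated Sub-Permutation Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
Rossman (2024) gave four size-depth tradeoffs for formulas that multiply $k$ sub-permutation matrices of dimension $n$. They concern $\AC$ formulas of depth $d+1$ and $\SAC$ formulas of $\bigwedge$-depth $d$, where $d\le\log k$, and assert that both kinds require
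\begin{itemize}
\item size $n^{\Omega(dk^{1/d})}$ if they are monotone, and
\item size $n^{\Omega(dk^{1/2d})}$ in general.
\end{itemize}
We prove all four by a single induction on the formula, without join trees or pathset complexity. The only result from circuit complexity that we quote is H{\aa}stad's switching lemma. The proof also widens the range of $k$ to $(\log n)^{1/4}$, from $\log\log n$ in the monotone case and $\log^\ast n$ in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Sub-permutation matrices can be multiplied in logspace, so a super-polynomial lower bound on the formula size of this task would separate $\mathit{NC}^1$ from $L$. Rossman \cite{Ros24} showed how the size must grow when the depth is very small. His argument passes from formulas to pathsets and then to join trees, and much of its length goes into the combinatorics of join trees. This paper proves the same theorem by working directly on the formula.

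\subsection{The problem}

A Boolean matrix is a \emph{sub-permutation matrix} if no row or column has more than one $1$. A formula on $kn^2$ variables \emph{computes} $\SPMM_{n,k}$ if it outputs the $(1,1)$-entry of $M^{(1)}\cdots M^{(k)}$ whenever $M^{(1)},\dots,M^{(k)}$ are $n\times n$ sub-permutation matrices. Its value on other inputs is unconstrained.

\subsection{The tradeoffs}

\begin{thm}\label{thm:main}
Let $k\le(\log n)^{1/4}$ and $1\le d\le\log k$. To compute $\SPMM_{n,k}$, size $n^{\Omega(dk^{1/d})}$ is necessary for
\begin{enumerate}[\quad]
\item \textup{(I)$^+$} monotone formulas of $\bigwedge$-depth $d$ and $\bigwedge$-fan-in $n^{1/k}$,
\item \textup{(II)$^+$} monotone formulas of depth $d+1$,
\end{enumerate}
and size $n^{\Omega(dk^{1/2d})}$ is necessary for
\begin{enumerate}[\quad]
\item \textup{(I)$^-$} formulas of $\bigwedge$-depth $d$ and $\bigwedge$-fan-in $n^{1/k}$,
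\item \textup{(II)$^-$} formulas of depth $d+1$.
\end{enumerate}
The implied constants are absolute.
\end{thm}

This is Theorem 1.6 of \cite{Ros24}, which assumes $k\le\log\log n$ for the first pair of bounds and $k\le\log^\ast n$ for the second. That paper writes out the arguments for (I)$^+$ and for (II)$^-$ at depth $d$, and omits the details of the remaining cases. We prove every case. The monotone bounds are matched by divide-and-conquer formulas \cite[Proposition 1.3]{Ros24}. We do not close the gap between $k^{1/2d}$ and $k^{1/d}$ for non-monotone formulas.

\subsection{The method}

As in \cite{Ros18,Ros24}, we fix a random background input, plant a random path in it, and view every subformula as a function of the $k$ planted edges. Consider the set of edges on which a subformula depends. By the switching lemma, each connected component of this set costs a factor $\sqrt n$ in probability. The difficulty is to show that a large set is expensive even when it has few components. Three changes make this short.

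\paragraph{Counting all edges.} The induction in \cite{Ros24} follows the longest component. We follow the total number of edges in a chosen family of components. One greedy argument (Lemma \ref{la:cover}) then serves for every kind of gate, in place of linear programs and shift permutations.

\paragraph{One number for each edge.} At a gate of unbounded fan-in, \cite{Ros24} resamples the children and analyzes the distribution of the whole resulting binary tree. We give each edge a \emph{level}, which records how many children respond to it, and we need only one good sample per edge (Lemma \ref{la:witness}).

\paragraph{No separate argument for large depth.} When $d$ is close to $\log k$, the proof in \cite{Ros24} relies on the $n^{\Omega(\log k)}$ pathset complexity bound of \cite{Ros18,KR23}. We get the required $n^{\Omega(\log k)}$ bound from the same induction, by cutting a formula of size $n^\ell$ into $O(\ell)$ layers of fan-in $n^{1/10}$ (Lemma \ref{la:log}).

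\subsection{Related work}

\subsubsection{Previous lower bounds}

For permutation matrices, Beame, Impagliazzo and Pitassi \cite{BIP98} proved the tradeoff $n^{k^{\exp(-O(d))}}$. Rossman proved $n^{\Omega(\log k)}$ bounds for the $k$-path problem against bounded-depth formulas \cite{Ros18} and monotone formulas \cite{Ros15}, and Kush and Rossman \cite{KR23} improved the constant. Chen, Oliveira, Servedio and Tan \cite{COST16} obtained a nearly tight circuit tradeoff for distance-$k$ connectivity in arbitrary graphs. D\"orfler and Rogovskyy \cite{DR26} show that monotone arithmetic formulas of product-depth $d$ for iterated matrix multiplication need $kn^{d(k^{1/d}-1)}$ leaves. These last two results concern a more general problem and a different model, respectively. We know of no proof of the tradeoffs of Theorem \ref{thm:main} other than that of \cite{Ros24}.

\subsubsection{Sources of the ideas}

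The planted path, the sets $\mc M_G$ and $\mc N_G$, the pathset condition, and the quantity $\vec\Delta$ with its chain rule all come from \cite{Ros18,Ros24}. Lemma \ref{la:thin} is a version of \cite[Lemma 6.5]{Ros18} for a different background, which we prove by computing one expectation. The idea of sampling the children of a gate is from \cite{Ros24}, and identity \eqref{eq:hockey} below does the work of that paper's numerical inequality. Sampling at geometric rates goes back to Valiant and Vazirani \cite{VV86}, and cutting a formula by size to Spira \cite{Spi71}.

\subsection{Outline of the paper}

\S\ref{sec:prelim} fixes notation. \S\ref{sec:cover} proves the covering lemma and \S\ref{sec:thin} constructs the background; these two sections are independent. \S\ref{sec:blocks} contains the induction, and \S\ref{sec:formulas} reads off Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

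We write $[k]=\{1,\dots,k\}$, and $\log$ is to base $2$.

\subsection{Formulas and the switching lemma}

Formulas have $\bigwedge$ and $\bigvee$ gates of arbitrary fan-in, and literals or constants at the leaves. \emph{Size} is the number of leaves labeled by literals. \emph{Depth} and \emph{$\bigwedge$-depth} are the largest numbers of gates and of $\bigwedge$ gates on a branch. A formula is \emph{monotone} if it has no negative literal. We identify a gate with the subformula rooted at it.

A \emph{$p$-random restriction} independently leaves each variable free with probability $p$, and otherwise gives it a uniformly random value. The switching lemma (\cite{Has86}; see \cite[\S4.4]{OD14}) states that under such a restriction, a DNF or CNF of width $t$ has decision tree depth greater than $t$ with probability at most $(5pt)^t$. We use its standard consequence.

\begin{la}\label{la:switch}
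Under a $p$-random restriction, a formula of depth at most $D$ with at most $m$ gates depends on more than $2^t$ variables with probability at most $m(5tp^{1/D})^t$, for every integer $t\ge1$.
\end{la}

\begin{proof}
Restrict in $D$ rounds, each $p^{1/D}$-random. Suppose that after round $i-1$, all subformulas of depth less than $i$ have decision trees of depth $t$. Then each subformula of depth $i$ is a DNF or CNF of width $t$, and the switching lemma applies to it in round $i$. Take a union bound over the gates. A decision tree of depth $t$ reads fewer than $2^t$ variables.
\end{proof}

\subsection{Subgraphs of paths}

Consider the path with vertices $0,\dots,k$, in which edge $e\in[k]$ joins $e-1$ and $e$. Subgraphs are sets of edges $G\subseteq[k]$. We write $V(G)$ for the set of endpoints and $\Delta(G)$ for the number of connected components, so $|V(G)|=|G|+\Delta(G)$. Two subgraphs \emph{touch} if they share a vertex. Let $H\ominus X$ be the union of the components of $H$ that do not touch $X$, and let
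\[
\vec\Delta(H_1,\dots,H_m\mid X)=\sum_{j=1}^m\Delta\big(H_j\ominus(X\cup H_1\cup\dots\cup H_{j-1})\big).
\]
Adding $H$ to $X$ creates at most $\Delta(H\ominus X)$ new components. Hence
\begin{equation}\label{eq:delta}
\Delta(X\cup H_1\cup\dots\cup H_m)\le\Delta(X)+\vec\Delta(H_1,\dots,H_m\mid X).
\end{equation}
For $x\subseteq[k]$, the set $x\oplus e$ is $x$ with the membership of $e$ reversed.

\subsection{Planted paths}

We regard an input as a graph with layers $0,\dots,k$, each a copy of $[n]$. The variable $M^{(e)}_{a,b}$ is the edge from vertex $a$ of layer $e-1$ to vertex $b$ of layer $e$.

A \emph{background} is an input $\Xi$ consisting of sub-permutation matrices. Let $B_v$ be the set of vertices of layer $v$ that are isolated in $\Xi$, and let $\alpha$ be uniformly distributed in $B_0\times\dots\times B_k$. For $x\subseteq[k]$ and a Boolean function $f$ of the input, put
\[
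\alpha[x]=\{M^{(e)}_{\alpha_{e-1},\alpha_e}:e\in x\},\qquad f^\alpha(x)=f(\Xi\cup\alpha[x]).
\]

\begin{df}[The events $\mc N_G$, $\mc M_G$ and $\mc W_G$]
Let $\mc N_G(f)$ be the set of $\alpha$ such that $f^\alpha$, restricted to subsets of $G$, depends on every edge of $G$. For monotone $f$, let $\mc M_G(f)\subseteq\mc N_G(f)$ be the set of $\alpha$ such that $G$ is a minterm of $f^\alpha$. Both events are determined by $\alpha_{V(G)}$.

Our arguments run in one of two modes. In the \emph{general mode}, $\mc W_G$ stands for $\mc N_G$. In the \emph{monotone mode}, which is used only for monotone formulas, it stands for $\mc M_G$.
\end{df}

\begin{la}\label{la:support}
Let $x\subseteq G$ and $e\in G$, and suppose $f^\alpha(x)\ne f^\alpha(x\oplus e)$. In either mode there is a set $H$ with $e\in H\subseteq G$ and $\alpha\in\mc W_H(f)$, such that $f^\alpha(y\cap X)=f^\alpha(y)$ for both $y\in\{x,x\oplus e\}$ and every $X\supseteq H$.
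\end{la}

\begin{proof}
In the general mode, take the set of edges on which $f^\alpha$ depends when restricted to subsets of $G$. In the monotone mode, take any minterm contained in $x\cup\{e\}$. It contains $e$ because $f^\alpha(x\setminus\{e\})=0$.
\end{proof}

\section{A covering lemma for paths}\label{sec:cover}

\begin{la}\label{la:cover}
Let $J\subseteq[k]$. Suppose each $e\in J$ has an integer level $u(e)\ge0$ and a set $H_e$ with $e\in H_e\subseteq J$. Let $L_0,L_1,\ldots\ge0$ be integers with finite sum $\rho$, such that each $H_e$ has at most $L_{u(e)}$ edges of level $\le u(e)$. Then for every $Y\subseteq J$ there are distinct $e_1,\dots,e_m\in J$ such that
\[
|J|\le|Y|+\big(3\nu+2\Delta(Y)\big)\rho,\qquad\text{where }\nu=\vec\Delta(H_{e_1},\dots,H_{e_m}\mid Y).
\]
\end{la}

\begin{proof}
We grow a set $Z\subseteq[k]$, starting from $Z=Y$, and treat the levels in decreasing order. When level $u$ is reached, $Z$ will contain all edges of $J$ of higher level. Each $H_e$ with $u(e)=u$ then has at most $L_u$ edges outside $Z$. We do two things at level $u$.
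\begin{enumerate}[\quad(A)]
\item While some $e$ of level $u$ has $H_e\ominus Z\ne\emptyset$, append $e$ to the sequence and add $H_e$ to $Z$.
\item Lengthen every component of $Z$ by $L_u$ edges at each end, stopping at the ends of the path.
\end{enumerate}
After (A), every $e$ of level $u$ lies in a component of $H_e$ that touches $Z$ and has at most $L_u$ edges outside $Z$. So after (B) we have $e\in Z$. In the end $J\subseteq Z$.

The set $Z$ always contains $Y$ and the sets chosen so far. An iteration of (A) therefore contributes at least $\Delta(H_e\ominus Z)\ge1$ to $\nu$, while it raises $\Delta(Z)$ by at most $\Delta(H_e\ominus Z)$. Step (B) does not raise $\Delta(Z)$. Thus $m\le\nu$, and $\Delta(Z)\le\Delta(Y)+\nu$ throughout. In total, (A) adds at most $\nu\rho$ edges and (B) adds at most $2(\Delta(Y)+\nu)\rho$.
\end{proof}

\begin{rmk}
It matters that $L_u$ bounds a number of edges and not the length of a component. Lemmas 3.4(I) and 3.5(I) of \cite{Ros24} (June 2024 version) assert that any covering of the path by matchings has an ordering with $\vec\Delta=\Omega(k)$. The following example, which we do not use later, shows that this fails.

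Fix $r$ and a large $m$. For every sequence of disjoint sets $S_1,\dots,S_r\subseteq[m]$ with $|S_j|=r^j$, make a run of $r+1$ consecutive edges. Put its $j$th edge in $G_i$ for all $i\in S_j$, and put its last edge in $G_0$. Concatenate the runs. Then $G_0,\dots,G_m$ are matchings covering the path. Under any ordering, the $j$th edge of a run ($j<r$) counts toward $\vec\Delta$ only if the earliest member of $S_j\cup S_{j+1}$ lies in $S_j$. By symmetry this happens in a $1/(r+1)$ fraction of the runs. So $\vec\Delta<3k/(r+1)$ for every ordering.
\end{rmk}

\section{Pathsets from a random restriction}\label{sec:thin}

\begin{proviso}\label{proviso}
From now on $k$ exceeds a large absolute constant, $k^4\le\log n$, and $1\le d\le\log k$. We set
\[
q=n^{1/10},\qquad D=2d+2,\qquad K=2^{3k^2}.
\]
The notation $o(1)$ refers to $k\to\infty$. In particular, $2^{O(k^3\log k)}=n^{o(1)}$.
\end{proviso}

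\begin{df}[Thin functions]
A function $f$ is \emph{thin} with respect to $\Xi$ if, for all $H,X\subseteq[k]$ and all values of $\alpha_{V(X)}$,
\[
\Pr\big[\,\mc N_H(f)\mid\alpha_{V(X)}\,\big]\le n^{-\Delta(H\ominus X)/2}=q^{-5\Delta(H\ominus X)}.
\]
This is the pathset condition of \cite{Ros18,Ros24} with parameter $\sqrt n$.
\end{df}

\begin{df}[The random background]\label{df:Xi}
Let $p=n^{-1/(4k)}$, and let $\Pi$ be a uniformly random $k$-tuple of permutation matrices. Label the $kn$ edges of $\Pi$ independently: $\ast$ with probability $p$, and $0$ or $1$ with probability $(1-p)/2$ each. Let $\Xi$ be the set of edges labeled $1$.
\end{df}

\begin{la}\label{la:thin}
Fix at most $n^{2k}$ functions, each computed by a formula of depth at most $D$ with at most $n^{2k}$ gates. With probability $1-o(1)$, we have $|B_v|\ge n/5$ for every $v$, and all these functions are thin.
\end{la}

\begin{proof}
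Each $|B_v|$ is binomial with mean at least $n/4$, so the first claim follows from Chebyshev's inequality.

Fix one of the functions $f$, a set $H$, a union $H'$ of $r\ge1$ components of $H$, and values $\beta\in[n]^{V(H\setminus H')}$. For $z\subseteq H\setminus H'$, let $f_z$ be $f$ with the edges $\beta[z]$ set to $1$. Restrict $f_z$ further by setting all edges outside $\Pi$ to $0$ and following the labels on $\Pi$. Call a starred edge \emph{live} if one of these at most $2^k$ restricted functions depends on it.

Let $t=80k^2D$ and $T=2^{k+t}$. Then $T^k=n^{o(1)}$ and $5tp^{1/D}\le n^{-1/(8kD)}$. Given $\Pi$, the labels form a $p$-random restriction. By Lemma \ref{la:switch}, more than $T$ edges are live with probability at most $2^kn^{2k}n^{-10k}\le n^{-7k}$. By Markov's inequality, except with probability $n^{-5k}$ the background satisfies
\begin{equation}\label{eq:live}
\Pr[\,\text{more than $T$ edges are live}\mid\Xi\,]\le n^{-2k}.
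\end{equation}
There are at most $n^{4k}$ choices of $(f,H,H',\beta)$. So with probability $1-o(1)$, inequality \eqref{eq:live} holds for all of them and $|B_v|\ge n/5$ for all $v$. Fix such a $\Xi$.

Suppose the vertices of $\beta$ are isolated. Let $\mc A$ be the set of $\gamma\in\prod_{v\in V(H')}B_v$ such that $\mc N_H(f)$ holds when $\alpha$ extends $\beta$ and $\gamma$. Let $Q$ count the $\gamma\in\mc A$ for which all edges of $\gamma[H']$ are starred. We bound $\Ex[Q\mid\Xi]$ in two ways.

If $\gamma$ is counted, then all edges of $\gamma[H']$ are live, by the definition of $\mc N_H(f)$. These edges determine $\gamma$. So \eqref{eq:live} gives
\[
\Ex[Q\mid\Xi]\le T^k+n^{k+1}n^{-2k}\le2T^k.
\]
On the other hand, given $\Xi$, the matrices of $\Pi$ are independent uniform completions of those of $\Xi$. Each edge of $\Pi\setminus\Xi$ is then starred independently with probability $2p/(1+p)\ge p$. The edges of $\gamma[H']$ join isolated vertices and lie in different matrices, so
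\[
\Ex[Q\mid\Xi]\ge|\mc A|\,(p/n)^{|H'|}.
\]
There are at least $(n/5)^{|H'|+r}$ possible tuples $\gamma$. The density of $\mc A$ among them is therefore at most
\[
2T^kp^{-k}5^{k+1}n^{-r}=n^{1/4+o(1)-r}\le n^{-r/2}.
\]
This bounds the probability of $\mc N_H(f)$ given all coordinates of $\alpha$ outside $V(H')$. Taking $H'=H\ominus X$ and averaging shows that $f$ is thin.
\end{proof}

\section{Tradeoffs for blocks}\label{sec:blocks}

Throughout this section, $F$ is a formula for $\SPMM_{n,k}$ of depth at most $D$ and size $s\le n^k$, with no constant leaves. For a gate $g$ and a set $P$ of its children, $g_P$ denotes the same gate with only the children in $P$.

Let $\tilde F$ be obtained from $F$ by replacing each gate with a balanced tree of binary gates; unary gates disappear. It has size $s$ and depth at most $D\lceil\log s\rceil=n^{o(1)}$. Each of its subformulas is a literal or is equivalent to some $g_P$.

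\subsection{Blocks and witnesses}

\begin{df}[Blocks]
A \emph{narrow block} is a subformula $f$ of $F$ or $\tilde F$, together with at most $q$ disjoint subformulas of $f$ that contain all its leaves. These are the \emph{inputs} of the block.

A \emph{wide block} is a subformula $f$ of $F$, together with a set of \emph{main gates}. The main gates are either $f$ alone, or all children of $f$, provided these are at most $q$ gates. The \emph{inputs} are the children of the main gates, and there is no bound on their number.
\end{df}

For each gate $g$ of $F$ and each $u\in\{0,\dots,10k\}$, draw $\lceil q^2\rceil$ independent sets $P$ of children. Each child belongs to $P$ independently with probability $1/(2kq^{u+1})$. We call the functions $g_P$ the \emph{samples} of $g$ at level $u$.

The \emph{auxiliary functions} of a block are $f$ itself, together with its inputs if it is narrow, or the samples of its main gates if it is wide. There are at most $q^4$ of them. Let $\mc E_H$ be the union of the events $\mc N_H(h)$ over the auxiliary functions $h$ of the block.

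\begin{la}\label{la:witness}
The background and the samples can be chosen so that, in either mode, the following hold.
\begin{enumerate}[\quad\normalfont(i)]
\item All samples and all subformulas of $F$ and $\tilde F$ are thin.
\item $\Pr[\mc W_{[k]}(F)]\ge n^{-2}$.
\item Let $f$ be a block and $\alpha\in\mc W_G(f)$. Then every $e\in G$ has a level $u(e)\in\{0,\dots,10k\}$ and sets $G_e,H_e\subseteq G$ such that
\begin{enumerate}[\normalfont(a)]
\item $\alpha\in\mc W_{G_e}(f_i)$ for at least $q^{u(e)}/2^k$ inputs $f_i$,
\item $\alpha\in\mc E_{H_e}$,
\item $e\in H_e\subseteq G_e\cup\{e'\in G:u(e')>u(e)\}$.
\end{enumerate}
If the block is narrow, all levels are $0$.
\end{enumerate}
\end{la}

\begin{proof}
Choose $\Xi$ as in Definition \ref{df:Xi}, independently of the samples. By Lemma \ref{la:thin}, (i) holds with probability $1-o(1)$.

With probability at least $1/4$, vertex $1$ is isolated in both layer $0$ and layer $k$. In that case, consider any $\alpha$ with $\alpha_0=\alpha_k=1$. Every $\Xi\cup\alpha[x]$ consists of sub-permutation matrices, so $F^\alpha(x)=1$ exactly when $x=[k]$. This gives (ii).

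For a narrow block, (iii) always holds. Since $f^\alpha$ depends on $e$ within $G$, so does $f_i^\alpha$ for some input $f_i$. Lemma \ref{la:support}, applied to $f_i$, gives a set that serves as both $G_e$ and $H_e$.

It remains to show, for each fixed $\Xi$, that (iii) holds for all wide blocks with probability $1-o(1)$ over the samples. Fix a wide block, a set $G$, and $\alpha\in\mc W_G(f)$.

\paragraph{Levels.}
For a main gate $g$ and $x\subseteq G$, let $S_g(x)$ be the set of children that take the controlling value on $\Xi\cup\alpha[x]$. This value is $1$ for $\bigvee$ and $0$ for $\bigwedge$. Call $e\in G$ \emph{$u$-pivotal} if, for some main gate $g$ and some $x\subseteq G$,
\begin{equation}\label{eq:pivot}
|S_g(x)|\le kq^u\qquad\text{and}\qquad|S_g(x\oplus e)\setminus S_g(x)|\ge q^u.
\end{equation}
Every $e\in G$ is $0$-pivotal, because some main gate depends on it within $G$. Let $u(e)$ be the largest integer $u$ for which $e$ is $u$-pivotal. Since $s\le q^{10k}$, we have $u(e)\le10k$.

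\paragraph{The set $G_e$.}
Fix $e$, let $u=u(e)$, and take $g$ and $x$ satisfying \eqref{eq:pivot}. Apply Lemma \ref{la:support} to each child in $S_g(x\oplus e)\setminus S_g(x)$. Some set $I$ of at least $q^u/2^k$ of these children receive the same set, which we call $G_e$. This gives (a). Put
\[
X=G_e\cup\{e'\in G:u(e')>u\},\qquad x'=x\cap X.
\]
By Lemma \ref{la:support}, $I\subseteq S_g(x'\oplus e)\setminus S_g(x')$.

We claim that $|S_g(x')|\le kq^{u+1}$. Pass from $x$ to $x'$ by deleting at most $k-1$ edges, one at a time. Initially $|S_g|\le kq^u\le q^{u+1}$. No deleted edge is $(u+1)$-pivotal, so as long as $|S_g|\le kq^{u+1}$, a deletion raises $|S_g|$ by less than $q^{u+1}$. The claim follows.

\paragraph{The set $H_e$.}
Consider a sample $g_P$ at level $u$. The set $P$ avoids $S_g(x')$ with probability at least $1/2$. Independently, it meets $I$ with probability at least
\[
1-\exp\Big(-\frac1{2^{k+1}kq}\Big)\ge\frac1{2^{k+2}kq}\ge2q^{-3/2}.
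\]
So, except with probability $\exp(-\sqrt q)$, some sample at level $u$ does both. For that sample, $g_P^\alpha(x')\ne g_P^\alpha(x'\oplus e)$. Lemma \ref{la:support}, in the general mode and with $X$ in place of $G$, gives a set $H_e$ with $e\in H_e\subseteq X$ and $\alpha\in\mc N_{H_e}(g_P)$. This gives (b) and (c).

There are at most $n^{3k}$ choices of the mode, the wide block, $G$, $\alpha$ and $e$, and $n^{3k}\exp(-\sqrt q)=o(1)$.
\end{proof}

We fix this background and these samples. From here on, probabilities are over $\alpha$ alone. For any block, thinness and a union bound over the auxiliary functions give $\Pr[\mc E_H\mid\alpha_{V(X)}]\le q^{-\Delta(H\ominus X)}$. Since $\mc E_H$ is determined by $\alpha_{V(H)}$, it follows that
\begin{equation}\label{eq:chain}
\Pr\big[\,\mc E_{H_1}\cap\dots\cap\mc E_{H_m}\mid\alpha_{V(X)}\,\big]\le q^{-\vec\Delta(H_1,\dots,H_m\mid X)}.
\end{equation}

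\subsection{The induction}

For integers $w,c\ge0$, let $\Lambda_w(c)=8^w\binom{c+w}{w}$. This is non-decreasing in both $w$ and $c$, and
\begin{equation}\label{eq:hockey}
\Lambda_{w+1}(c)=8\sum_{j=0}^c\Lambda_w(j).
\end{equation}
Let $\phi_w(L)$ be the least integer $c\ge0$ with $L\le\Lambda_w(c)$. If there is none, we put $\phi_w(L)=\infty$ and read $q^{-\infty}$ as $0$. One should think of $\phi_w(L)$ as the price of $L$ edges, in factors of $q$.

\begin{df}[Order]
A subformula $f$ has \emph{order $w$} if, for every nonempty $G\subseteq[k]$ and every union $J$ of components of $G$,
\[
\Pr[\mc W_G(f)]\le K^w\cdot\sz(f)\cdot q^{-\phi_w(|J|)-\Delta(G\setminus J)}.
\]
\end{df}

Thus the components in $J$ are charged for their total length, and each other component is charged one unit. Order $w$ implies order $w+1$. We also note two immediate facts.
\begin{itemize}
\item A subformula that reads only one matrix has order $0$. It is thin, and $\mc W_G(f)$ is empty when $|G|\ge2$.
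\item In the monotone mode, a $\bigvee$ gate whose children have order $w$ also has order $w$. This is because each of its minterms is a minterm of a child.
\end{itemize}

\begin{mainla}\label{la:main}
In either mode, suppose that all inputs of a block $f$ have order $w$. Then $f$ has order $w'$, where $w'=w+1$ if the block is narrow and $w'=w+2$ if it is wide.
\end{mainla}

\begin{proof}
Fix $G$ and $J$. If $J=\emptyset$, the bound holds because $f$ is thin. Otherwise consider $\alpha\in\mc W_G(f)$, with the levels and sets of Lemma \ref{la:witness}(iii).

\paragraph{The most expensive witness.}
For $e\in J$, let $J_e$ be the union of the $\lceil\Delta(G_e\cap J)/2\rceil$ longest components of $G_e\cap J$, with ties broken from left to right. Then $J_e$ is a union of components of $G_e$, and $|G_e\cap J|\le2|J_e|$. Let
\[
c=\max_{e\in J}\big(u(e)+\phi_w(|J_e|)\big).
\]
This is finite, by (a) and the hypothesis on the inputs. Write $u^\ast,G^\ast,J^\ast$ for $u(e),G_e,J_e$ at an edge attaining the maximum, and put $Y=G^\ast\cap J$.

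Let $\mc R$ be the event that $\mc W_{G^\ast}(f_i)$ holds for at least $q^{u^\ast}/2^k$ inputs $f_i$. For fixed $u^\ast$ and $G^\ast$, it is determined by $\alpha_{V(G^\ast)}$. The sizes of the inputs sum to $\sz(f)$, and $\Delta(G^\ast\setminus J^\ast)=\lfloor\Delta(Y)/2\rfloor+\Delta(G^\ast\setminus J)$. Markov's inequality and the hypothesis therefore give
\begin{equation}\label{eq:R}
\Pr[\mc R]\le2^kK^w\cdot\sz(f)\cdot q^{-c-\lfloor\Delta(Y)/2\rfloor-\Delta(G^\ast\setminus J)}.
\end{equation}

\paragraph{The length of $J$.}
By the choice of $c$, every $e\in J$ has $u(e)\le c$ and $|G_e\cap J|\le2\Lambda_w(c-u(e))$. By (c), Lemma \ref{la:cover} applies to the sets $H_e\cap J$. We take $L_u=2\Lambda_w(c-u)$ for $u=0$ in the narrow case and for $0\le u\le c$ in the wide case; all other $L_u$ are zero. By \eqref{eq:hockey},
\begin{equation}\label{eq:rho}
\rho=2\Lambda_w(c)\quad\text{(narrow)},\qquad\rho=\tfrac14\Lambda_{w+1}(c)\quad\text{(wide)}.
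\end{equation}
In both cases $|Y|\le\rho\le2\Lambda_{w'-1}(c)$. Let $e_1,\dots,e_m$ and $\nu$ be given by Lemma \ref{la:cover}, and put $b=\nu+\lfloor\Delta(Y)/2\rfloor$. Using \eqref{eq:hockey} again,
\[
|J|\le\big(1+3\nu+2\Delta(Y)\big)\rho\le8(b+1)\Lambda_{w'-1}(c)\le\Lambda_{w'}(b+c).
\]
Hence $b+c\ge\phi_{w'}(|J|)$.

\paragraph{The union bound.}
Call $(u^\ast,G^\ast,H_{e_1},\dots,H_{e_m})$ the \emph{pattern} of $\alpha$. There are at most $2^{2k^2}$ patterns, and a pattern determines $b$, $c$ and $\nu$. Fix a pattern that occurs. Every $\alpha$ with this pattern lies in
\begin{equation}\label{eq:event}
\mc R\cap\mc E_{H_{e_1}}\cap\dots\cap\mc E_{H_{e_m}}\cap\mc E_G,
\end{equation}
by (a), (b) and the fact that $f$ is an auxiliary function.

All sets in the pattern lie in $G$, and $J$ does not touch $G\setminus J$. We may therefore count components inside and outside $J$ separately. Using \eqref{eq:delta} outside $J$, we get
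\[
\vec\Delta(H_{e_1},\dots,H_{e_m},G\mid G^\ast)\ge\nu+\Delta(G\setminus J)-\Delta(G^\ast\setminus J).
\]
By \eqref{eq:R} and \eqref{eq:chain} with $X=G^\ast$, the event \eqref{eq:event} has probability at most
\[
2^kK^w\cdot\sz(f)\cdot q^{-b-c-\Delta(G\setminus J)}\le2^kK^w\cdot\sz(f)\cdot q^{-\phi_{w'}(|J|)-\Delta(G\setminus J)}.
\]
Summing over the patterns completes the proof, since $2^{2k^2}2^k\le K$.
\end{proof}

\subsection{The output gate}

At the output, a wide block costs one unit of order instead of two. The reason is that $\mc W_{[k]}(F)$ is too likely to leave room for many components. Let
\[
\sigma=\lfloor\log_qs\rfloor+30.
\]

\begin{la}\label{la:root}
Let $w\le20k$. In either mode, suppose that $F$ has order $w$, or that $F$ is a wide block whose inputs have order $w-1$. Then $k\le30\,\Lambda_w(\sigma)$.
\end{la}

\begin{proof}
We claim that
\begin{equation}\label{eq:root}
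\Pr[\mc W_{[k]}(F)]\le Kq^{-30}+K^ws\,q^{-\phi_w(k/30)}.
\end{equation}
In the first case this follows from the definition of order, with $G=J=[k]$.

In the second case, follow the preceding proof with $G=J=[k]$ and with $w-1$ in place of $w$, but apply Lemma \ref{la:cover} with $\emptyset$ in place of $Y$. By \eqref{eq:rho}, this gives $k\le3\nu\rho\le\nu\Lambda_w(c)$. So each $\alpha\in\mc W_{[k]}(F)$ has $\nu\ge30$ or $c\ge\phi_w(k/30)$. By \eqref{eq:chain} and a union bound over the sequences $H_{e_1},\dots,H_{e_m}$, the former have total probability at most $Kq^{-30}$. By \eqref{eq:R} and a union bound over $(u^\ast,G^\ast)$, the latter have total probability at most $K^wsq^{-\phi_w(k/30)}$. This proves \eqref{eq:root}.

The left side of \eqref{eq:root} is at least $n^{-2}$, while $q^{-30}=n^{-3}$ and $K^{w+1}=n^{o(1)}$. Hence $q^{\phi_w(k/30)}\le n^3s$, and so $\phi_w(k/30)\le\sigma$.
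\end{proof}

\section{Tradeoffs for $\AC$ and $\SAC$ formulas}\label{sec:formulas}

\subsection{The $n^{\Omega(\log k)}$ bound}

\begin{la}\label{la:log}
For $F$ as in \S\ref{sec:blocks}, we have $k\le30\cdot2^{9\sigma}$.
\end{la}

\begin{proof}
We work in the general mode, and show by induction on $j$ that every subformula of $\tilde F$ of size at most $q^{j/2}$ has order $j$. For $j=0$ the subformula is a literal.

Let $f$ have size at most $q^{(j+1)/2}$. Call a subformula of $f$ \emph{heavy} if its size exceeds $q^{j/2}$. We may assume that $f$ is heavy. Heavy subformulas at the same depth are disjoint, so there are fewer than $\sqrt q$ at each depth. Every maximal non-heavy subformula is a child of a heavy one, so there are at most $2\sqrt q\cdot n^{o(1)}\le q$ of these. They have order $j$ and are the inputs of a narrow block. By Main Lemma \ref{la:main}, $f$ has order $j+1$.

Thus $\tilde F$ has order $w=\lceil2\log_qs\rceil\le\min\{20k,2\sigma\}$. So does $F$, which has the same size and computes the same function. Lemma \ref{la:root} gives $k\le30\,\Lambda_{2\sigma}(\sigma)\le30\cdot8^{2\sigma}2^{3\sigma}$.
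\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $F$ be a formula of size $s$ of one of the four kinds. Since $k\ge2$, it must read every variable $M^{(1)}_{1,a}$, so $s\ge n$. This proves the theorem for bounded $k$ and every $n$, so we may adopt Proviso \ref{proviso}. We may also assume $s\le n^k$, because $dk^{1/d}\le2k$.

\paragraph{Normal form.}
Eliminate constant leaves. In cases (I)$^\pm$, merge adjacent $\bigvee$ gates and insert unary gates so that every branch reads $\bigvee,\bigwedge,\bigvee,\dots,\bigwedge,\bigvee$, with exactly $d$ gates $\bigwedge$. In cases (II)$^\pm$, merge adjacent gates of the same type and insert unary gates so that every branch has exactly $d+1$ alternating gates.

Then, at each bottom gate, group the literals by matrix, placing each group under a new gate of the same type. Call the new gates \emph{atoms} and give them height $0$. Atoms have order $0$, and gates of height $1$ have fan-in at most $k$. The formula now has depth at most $D$ and size at most $s$, so \S\ref{sec:blocks} applies. We keep the names $F$ and $s$.

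We next check the hypothesis of Lemma \ref{la:root}, with $w=d$ in the monotone cases and $w=2d$ in the others. Each block below is handled by Main Lemma \ref{la:main}.

\paragraph{Tradeoff (I)$^+$.}
Use the monotone mode. Each $\bigvee$ gate preserves order. Each $\bigwedge$ gate is a narrow block, since $n^{1/k}\le q$. So $F$ has order $d$.

\paragraph{Tradeoff (II)$^+$.}
Use the monotone mode. Again $\bigvee$ gates preserve order. A $\bigwedge$ gate is a narrow block at height $1$ and a wide block at any greater height. By induction, $\bigvee$ gates of height $h$ have order $h-1$ and $\bigwedge$ gates of height $h$ have order $h$. If the output gate is $\bigvee$, then $F$ has order $d$. Otherwise $F$ is a wide block whose inputs have order $d-1$.

\paragraph{Tradeoff (I)$^-$.}
Use the general mode. A lowest $\bigwedge$ gate is a narrow block whose inputs are at most $kn^{1/k}\le q$ atoms, so it has order $1$. Every higher $\bigwedge$ gate is a wide block whose main gates are its children and whose inputs are the next $\bigwedge$ gates below. So the highest $\bigwedge$ gates have order $2d-1$, and they are the inputs of the wide block $F$.

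\paragraph{Tradeoff (II)$^-$.}
Use the general mode. Gates of height $1$ are narrow blocks and higher gates are wide blocks, so gates of height $h$ have order $2h-1$. Thus $F$ is a wide block whose inputs have order $2d-1$.

\paragraph{Conclusion.}
In every case, Lemma \ref{la:root} gives
\[
k\le30\cdot8^w\binom{\sigma+w}{w}\le\Big(\frac{720(\sigma+w)}{w}\Big)^w,\qquad\text{that is,}\qquad wk^{1/w}\le720(\sigma+w).
\]
By Lemma \ref{la:log}, $w\le2\log k\le19\sigma$. Since $s\ge n$, we also have $\sigma\le40\log_ns$. Therefore $\log_ns=\Omega(wk^{1/w})$. This is $\Omega(dk^{1/d})$ for $w=d$ and $\Omega(dk^{1/2d})$ for $w=2d$. \qed

\begin{thebibliography}{99}

\bibitem{BIP98} P.~Beame, R.~Impagliazzo and T.~Pitassi. Improved depth lower bounds for small distance connectivity. \emph{Computational Complexity} 7, 1998.

\bibitem{COST16} X.~Chen, I.~C.~Oliveira, R.~A.~Servedio and L.-Y.~Tan. Near-optimal small-depth lower bounds for small distance connectivity. \emph{STOC}, 2016. arXiv:1509.07476.

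\bibitem{DR26} J.~D\"orfler and A.~Rogovskyy. A width hierarchy of monotone algebraic branching programs. arXiv:2611.06608, 2026.

\bibitem{Has86} J.~H{\aa}stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.

\bibitem{KR23} D.~Kush and B.~Rossman. Tree-depth and the formula complexity of subgraph isomorphism. \emph{SIAM Journal on Computing} 52, 2023. arXiv:2004.13302.

\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Ros15} B.~Rossman. Correlation bounds against monotone $\mathit{NC}^1$. \emph{CCC}, 2015.

\bibitem{Ros18} B.~Rossman. Formulas versus circuits for small distance connectivity. \emph{SIAM Journal on Computing} 47, 2018. arXiv:1312.0355.

\bibitem{Ros24} B.~Rossman. Formula size-depth tradeoffs for iterated sub-permutation matrix multiplication. arXiv:2406.16015, June 2024.

\bibitem{Spi71} P.~M.~Spira. On time-hardware complexity tradeoffs for Boolean functions. \emph{Hawaii International Symposium on System Sciences}, 1971.

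\bibitem{VV86} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science} 47, 1986.

\end{thebibliography}

\end{document}
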